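\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Unitary area laws for phase space states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The overlap $\langle q|p\rangle$ is considered under an area law: its phase is a phase space area divided by $\hbar$, and its amplitude depends on $\hbar$ only through a normalising constant. Koniukov recently obtained the plane wave from one such area, a solid angle, as an approximation inside a single Planck cell.
\par All smooth nondegenerate area laws that conserve probability in one degree of freedom are determined here. Conservation through order $\hbar^4$ implies conservation to every order. It holds if and only if the amplitude has the Van Vleck form and either the curvature of the law is constant along one coordinate direction, or the phase is equivalent to $1/(2(q+p))$. The order four cannot be lowered. The solid angle fails at order two.
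\par The exact Born rule is then studied, without growth conditions. The Van Vleck operator is isometric along a sequence $\hbar\to0$ precisely for an explicit family containing one free function. It is unitary only for the plane wave.
\end{abstract}
\maketitle
\tableofcontents

\section{Spaces}
\[
\begin{array}{ccl}
\text{Labels}&&q\in I,\quad p\in J\quad\text{(open intervals, possibly unbounded)}\\
\downarrow&&\\
\text{Classical states}&&S(q,p),\quad \rho=S_{qp},\quad \kappa=\rho^{-1}(\log|\rho|)_{qp}\\
\downarrow&&\\
\text{Quantum states}&&\langle q|p\rangle,\quad f\in L^2(I)\\
\downarrow&&\\
\text{Probabilities}&&|\langle p|f\rangle|^2\,dp
\end{array}
\]
Throughout, $S$ is smooth and real on $I\times J$, and $\rho$ has no zeros. The amplitude $a$ is smooth, complex and not identically zero. Neither $S$ nor $a$ depends on $\hbar$. We study the overlaps
\begin{equation}\label{overlap}
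\boxed{\langle q|p\rangle=\frac{N(\hbar)}{\sqrt{2\pi\hbar}}\,a(q,p)\,e^{\ii S(q,p)/\hbar}},\qquad N(\hbar)>0 .
\end{equation}
For compactly supported $f\in L^2(I)$ we have $\langle p|f\rangle=N\,(U_\hbar f)(p)$, where
\begin{equation}
(U_\hbar f)(p)=\frac1{\sqrt{2\pi\hbar}}\int_I\overline{a(q,p)}\,e^{-\ii S(q,p)/\hbar}f(q)\,dq .
\end{equation}

\section{Introduction}
Koniukov \cite{Koniukov} takes the phase of $\langle q|p\rangle$ to be the solid angle under which the rectangle $[0,q]\times[0,p]$ is seen from the height $\sqrt\hbar$. He obtains $\langle q|p\rangle\approx Ae^{\ii qp/\hbar}$ for $q^2+p^2\ll\hbar$. This leaves open whether such an overlap conserves probability, and whether an area law can give the plane wave beyond one Planck cell. We answer both questions for all overlaps (\ref{overlap}). Theorem~\ref{local} classifies those that conserve probability asymptotically. Theorem~\ref{global} treats exact conservation and derives the plane wave on the whole phase space.

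Kernels of the form (\ref{overlap}) go back to Van Vleck \cite{VanVleck} and Dirac \cite{Dirac}. It is known that unitarity at leading order fixes $|a|^2\propto|\rho|$ and places no condition on $S$; see Miller \cite{Miller}. Classes of canonical transformations without quantum corrections were constructed by Davis and Ghandour \cite{DG} and by B{\l}aszak and Doma\'nski \cite{BD}. The closest classification problem is that of Kontsevich and Odesskii \cite{KO}, who ask when the stationary phase expansion of a Fourier transform reduces to its first term. Unitarity is a different condition. For a convolution it restricts only the modulus of the Fourier transform, and our kernels need not be convolutions. In K\"ahler quantisation \cite{Berezin} the analogous condition is constancy of the Bergman function \cite{ALZ}.

Some members of our list are familiar. Constant nonzero curvature gives the intertwining kernel $|q-p|^{-1+\ii/\hbar}$ of $SL(2,\R)$ \cite{KS,Molchanov}. Kernels of the form $(q-p)^{-1}\exp(\ii\int^p b(t)\,dt/(t-q))$ occur in Liv\v{s}ic's triangular models \cite{Livsic}. The exceptional kernel has an elementary Fourier transform, so it is one-loop exact in the sense of \cite{KO}. The new results are the completeness of the list, the sharp fourth-order criterion and the global rigidity theorem.

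\section{States in Classical Mechanics}
\subsection{Area law}
\begin{definition}[Area law]
The area law of $S$ is the form $\rho\,dq\wedge dp$. Two overlaps are \emph{equivalent} if they are related by adding $s_1(q)+s_2(p)$ to $S$, by separate changes of the coordinates $q$ and $p$, and by complex conjugation. Amplitudes and wave functions transform as half-densities.
\end{definition}
All notions of unitarity below respect this equivalence. Reversing $p$ if necessary, we take $\rho>0$. The function $\kappa$ is a constant multiple of the Gauss curvature of the Lorentzian metric $\rho\,dq\,dp$. It is invariant under equivalences, except that conjugation changes its sign. The function
\begin{equation}
g=\kappa_{qp}/\rho
\end{equation}
is invariant under all equivalences and under the exchange of $q$ and $p$.

\subsection{Phase space}
The map $(q,p)\mapsto(x,\xi)=(q,S_q)$ is a diffeomorphism onto an open set $\Gamma\subset I\times\R$. Its fibre over $q$ is an interval $(\xi_-(q),\xi_+(q))$. The law is called \emph{complete} if $\Gamma=I\times\R$, that is, if $\int\rho\,dp$ diverges at both ends of $J$ for every $q$.

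We identify functions on $I\times J$ with functions on $\Gamma$. A subscript $q$ means a derivative at fixed $p$, and a subscript $x$ means a derivative at fixed $\xi$. Put
\begin{equation}
F=S_{qq},\qquad \partial=\partial_\xi=\rho^{-1}\partial_p,\qquad D=\partial_q=\partial_x+F\partial,\qquad F_k=\partial^kF .
\end{equation}
Then $F_1=\rho_q/\rho$, $F_2=\kappa$ and $\partial D=D\partial+F_1\partial$. Define also
\begin{equation}
\psi=\rho^{-1/2},\qquad V=\frac{\psi_{qq}}{\psi}=\tfrac14F_1^2-\tfrac12DF_1,\qquad \alpha=D\kappa .
\end{equation}
The commutation rule gives
\begin{equation}\label{ids}
\partial V=-\tfrac12\alpha,\qquad \partial\alpha=g,\qquad \partial(DF)=\tfrac32F_1^2-2V .
\end{equation}
At fixed $p$, the function
\begin{equation}\label{G}
G(q,q')=\psi(q,p)\,\psi(q',p)\int_{q'}^q\rho(s,p)\,ds
\end{equation}
solves $G_{qq}=VG$, with $G=0$ and $G_q=1$ at $q=q'$.

\subsection{Three types of laws}
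\begin{definition}
A law is of \emph{type 1} if $\kappa_q\equiv0$, and of \emph{type 2} if $\kappa_p\equiv0$. It is of \emph{type 3} if
\begin{equation}
\rho=\frac{Q'(q)P'(p)}{(Q(q)+P(p))^3}
\end{equation}
for some smooth $Q,P$. In that case $\kappa=3(Q+P)$, and $S$ is equivalent to $1/(2(q+p))$ on a rectangle where $q+p>0$.
\end{definition}

The laws of type 1 are exactly
\begin{equation}\label{type1}
\boxed{\rho=\frac{Q'(q)}{\big(\mu(p)+\nu(p)Q(q)\big)^2}}
\end{equation}
with smooth $Q,\mu,\nu$, where $Q'>0$ and $\mu+\nu Q>0$. Indeed, by (\ref{ids}) type 1 means that $V$ is independent of $p$. Fix $p_0$ and put $Q'=\rho(\cdot,p_0)$. Then $Q'^{-1/2}$ and $QQ'^{-1/2}$ form a basis of solutions of $y''=Vy$, and $\psi(\cdot,p)$ is a combination of them. Conversely, (\ref{type1}) gives $\kappa=2(\nu\mu'-\mu\nu')$. Type 2 follows by exchanging $q$ and $p$.

\section{Quantisation}
\subsection{Conservation of probability}
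\begin{definition}
A \emph{test state} is $f=\chi e^{\ii\varphi/\hbar}$. Here $\chi\in C_c^\infty(I)$ is complex with $\|\chi\|=1$, $\varphi$ is smooth and real, and $(q,\varphi'(q))\in\Gamma$ on $\supp\chi$. The equation $S_q(q,p)=\varphi'(q)$, $q\in\supp\chi$, selects a compact set of classically allowed $p$. A \emph{window} is a function $\theta\in C_c^\infty(J)$, $0\le\theta\le1$, equal to $1$ near this set. Put
\begin{equation}
\mathcal P_\hbar(f)=\int_J\theta\,|U_\hbar f|^2\,dp .
\end{equation}
The overlap is \emph{unitary to order $m$} if there are $\hbar_j\to0$ and $N_j>0$ such that $N_j^2\,\mathcal P_{\hbar_j}(f)=1+o(\hbar_j^m)$ for all test states and windows.
\end{definition}

\begin{theorem}\label{local}
The following are equivalent.
\begin{enumerate}
\item[(i)] The overlap is unitary to order $4$.
\item[(ii)] The overlap is unitary to every order.
\item[(iii)] The law is of type 1, 2 or 3, and for some $C>0$, $c\in\R$ and real $\vartheta_1,\vartheta_2$,
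\begin{equation}\label{amp}
a=C\sqrt\rho\;e^{\ii(cS+\vartheta_1(q)+\vartheta_2(p))}.
\end{equation}
\end{enumerate}
For these laws and $a=\sqrt\rho$ one has $\mathcal P_\hbar(f)=1+O(\hbar^\infty)$. In (i), the order $4$ cannot be replaced by $3$.
\end{theorem}
The next five subsections give the proof.

\subsection{Expansion of the probability}
Write $q=x+u/2$ and $q'=x-u/2$, and set
\begin{equation}
\zeta=\frac{S(q,p)-S(q',p)}{u},\qquad B(x,u,\zeta)=\frac{a(q,p)\,\overline{a(q',p)}}{\partial_p\zeta}.
\end{equation}
The function $\zeta$ is smooth and even in $u$, and it equals $\xi$ at $u=0$. Since $\partial_p\zeta=u^{-1}\int_{q'}^q\rho\,ds>0$, it can replace $p$ as a coordinate. Let $B\sim\sum_lu^lB_l(x,\zeta)$ be the Taylor series at fixed $(x,\zeta)$. Define functions on $\Gamma$ by
\begin{equation}
\sigma_l=\ii^l\,\partial^lB_l .
\end{equation}
They are real, because $u\mapsto-u$ conjugates $B$.

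\begin{lemma}\label{exp}
If $\sigma_0,\dots,\sigma_{k-1}$ are constant, then
\begin{equation}\label{P}
\mathcal P_\hbar(f)=\sum_{l<k}\hbar^l\sigma_l+\hbar^k\int|\chi|^2\sigma_k(x,\varphi'(x))\,dx+O(\hbar^{k+1}).
\end{equation}
The overlap is unitary to order $m$ if and only if $\sigma_0,\dots,\sigma_m$ are constant.
\end{lemma}
\begin{proof}
Put $X=\overline{\chi(q)}\chi(q')$ and $\tilde\varphi=(\varphi(q)-\varphi(q'))/u$. Then
\[
\mathcal P_\hbar(f)=\frac1{2\pi\hbar}\iiint e^{\ii u(\zeta-\tilde\varphi)/\hbar}\,\theta\,XB\;du\,d\zeta\,dx ,
\]
with a smooth, compactly supported amplitude. We use the stationary phase formula \cite[Sec.~7.7]{Hormander}
\[
\frac1{2\pi\hbar}\iint e^{\ii u\eta/\hbar}b(u,\eta)\,du\,d\eta\sim\sum_n\frac{(\ii\hbar)^n}{n!}\,\partial_u^n\partial_\eta^nb(0,0),\qquad b\in C_c^\infty(\R^2),
\]
with $\eta=\zeta-\tilde\varphi$. It is uniform in $x$, and $\theta=1$ near the stationary points. Let $[u^r]$ denote a Taylor coefficient. The coefficient of $\hbar^n$ in $\mathcal P_\hbar$ is
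\[
\sum_{l\le n}\ii^{\,n-l}\int[u^{n-l}]\big\{X\cdot(\partial^{\,n-l}\sigma_l)(x,\tilde\varphi)\big\}\,dx .
\]
For $n\le k$ the terms with $l<n$ vanish, which proves (\ref{P}).

Suppose that $\sigma_0,\dots,\sigma_m$ are constant. Then $\sigma_0=|a|^2/\rho>0$, and we take $N^{-2}=\sum_{l\le m}\hbar^l\sigma_l$. Conversely, unitarity to order $m$ and boundedness of $\mathcal P_\hbar$ give $\mathcal P_{\hbar_j}(f)-\mathcal P_{\hbar_j}(\tilde f)=o(\hbar_j^m)$ for any two test states. By induction on $k\le m$, the integral in (\ref{P}) is the same for all test states. These can be concentrated at any point of $\Gamma$, so $\sigma_k$ is constant.
\end{proof}

\subsection{Amplitude}
Constancy of $\sigma_0$ means $a=C\sqrt\rho\,e^{\ii\vartheta}$ with $\vartheta$ smooth and real. Then $B_1=\ii C^2\vartheta_q$ and $\sigma_1=-C^2\vartheta_{qp}/\rho$. Hence unitarity to order $1$ is equivalent to (\ref{amp}).

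The factors $e^{\ii\vartheta_1}$ and $e^{\ii\vartheta_2}$ are unitary multipliers, and $C$ is absorbed in $N$. The term $cS$ replaces $\hbar$ by $\hbar'=\hbar/(1+c\hbar)$. Test states are preserved, since $\chi e^{\ii\varphi/\hbar}=(\chi e^{-\ii c\varphi})e^{\ii\varphi/\hbar'}$. For the rest of the proof we may therefore take $a=\sqrt\rho$. Then
\begin{equation}\label{B}
B=u/G(q,q').
\end{equation}
This is even in $u$, so $\sigma_0=1$ and all odd $\sigma_l$ vanish.

\subsection{Second and fourth orders}
\begin{lemma}\label{coef}
One has $\sigma_2=-g/12$. If $g$ is constant and $M=D\alpha-F_1\alpha$, then
\begin{equation}\label{s4}
\boxed{\sigma_4=\frac{17}{720}\,g^2+\frac{\gamma}{240},\qquad \gamma=\partial^2(\kappa M)}
\end{equation}
and
\begin{equation}\label{M}
\partial M=-\kappa\alpha,\qquad \gamma=M\,\partial^2\kappa-3\alpha\kappa\,\partial\kappa-g\kappa^2 .
\end{equation}
\end{lemma}
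\begin{proof}
Iterate the Volterra equation $G(q,q')=q-q'+\int_{q'}^q(q-s)V(s)G(s,q')\,ds$. At fixed $(x,p)$ this gives
\[
\frac Gu=1+\frac{u^2}6V+u^4\Big(\frac{V^2}{120}+\frac{D^2V}{240}\Big)+O(u^6).
\]
Also $\zeta=\xi+u^2DF/24+O(u^4)$. Taking the reciprocal and passing from $\xi$ to $\zeta$, we find
\begin{equation}
B_2=-\frac V6,\qquad B_4=\frac{7V^2}{360}-\frac{D^2V}{240}+\frac{DF\,\partial V}{144}.
\end{equation}
Thus $\sigma_2=\partial^2V/6=-g/12$ by (\ref{ids}).

Let $g$ be constant. Then $V$ is a polynomial in $\xi$ of degree at most $2$, with $\xi^2$ coefficient $-g/4$, and $\alpha_x$ is independent of $\xi$. Substituting
\[
D^2V=V_{xx}+2F\,\partial V_x+F^2\partial^2V+DF\,\partial V
\]
gives
\[
720B_4=14V^2-3V_{xx}+3\alpha_xF+\tfrac32gF^2-\alpha\,DF .
\]
By (\ref{ids}), $\partial^3(DF)=3(F_1F_3+F_2^2)+g$ and $\partial^4(DF)=3(F_1F_4+3F_2F_3)$. Therefore
\begin{align*}
720\sigma_4={}&21g^2+3\alpha_xF_4+3g(FF_4+4F_1F_3+3F_2^2)\\
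&-3\alpha(F_1F_4+3F_2F_3)-4g(3F_1F_3+3F_2^2+g)\\
={}&17g^2+3\big[(\alpha_x+gF-\alpha F_1)F_4-3\alpha F_2F_3-gF_2^2\big].
\end{align*}
Now $M=\alpha_x+gF-\alpha F_1$, so $\partial M=-\kappa\alpha$. Differentiating $\kappa M$ twice gives (\ref{M}), and $\gamma$ is the last bracket.
\end{proof}

\subsection{Necessity of the three types}
Assume (i). By Lemmas~\ref{exp} and \ref{coef}, both $g$ and $\gamma$ are constant. The free normalisation $N$ would allow any values of these constants, so we first show that they vanish.

\begin{lemma}
If $g$ and $\gamma$ are constant, then $g=\gamma=0$.
\end{lemma}
\begin{proof}
Suppose not. We claim that none of $\alpha$, $\kappa$, $\partial\kappa$, $M$ vanishes on an open set. For $g\ne0$ this follows from $g=\partial\alpha=(D+F_1)\partial\kappa$ and $\partial M=-\kappa\alpha$. For $g=0$ and $\gamma\neq0$ it follows from the two expressions for $\gamma$ and the definition of $M$. Choose a box in the coordinates $(x,\xi)$ on which all four functions are nonzero.

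On this box $R=\kappa M$ is a polynomial in $\xi$ of degree at most $2$, with $\xi^2$ coefficient $\gamma/2$. The function $\alpha$ is a polynomial of degree $1$ if $g\ne0$, and of degree $0$ otherwise. The function $T=M^2$ satisfies $\partial T=-2\alpha R$, so it is a polynomial of degree $\deg R+\deg\alpha+1$. All coefficients are smooth in $x$.

Fix a value of $x$ in the box at which $\deg R$ is maximal. Then $\deg R_x\le\deg R$ and $\deg T_x\le\deg T$. At this $x$ the functions
\[
\kappa=\pm\frac R{\sqrt T},\qquad \kappa_x=\kappa\Big(\frac{R_x}R-\frac{T_x}{2T}\Big),\qquad F=\frac{\alpha-\kappa_x}{\partial\kappa}
\]
are algebraic in $\xi$. The identities
\begin{equation}\label{puis}
\partial^2F=\kappa,\qquad \kappa_x+F\,\partial\kappa=\alpha
\end{equation}
therefore persist under analytic continuation in $\xi$, and they hold for the Puiseux series at $\xi=\infty$. Let $\deg$ denote the leading exponent of such a series. Then
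\[
\deg\kappa=\tfrac12(\deg R-\deg\alpha-1),\qquad \deg\kappa_x\le\deg\kappa .
\]

If $g\ne0$, then $\deg\kappa\le0$. Hence $\deg F\le2$ and $\deg\partial\kappa<-1$. So $\kappa_x+F\,\partial\kappa$ has degree less than $1=\deg\alpha$, contradicting (\ref{puis}).

If $g=0$ and $\gamma\ne0$, then $\deg\kappa=1/2$. Hence $\deg F=5/2$ and $\deg(F\,\partial\kappa)=2$. But $\deg(\alpha-\kappa_x)\le1/2$, which again contradicts (\ref{puis}).
\end{proof}

Since $g=0$, we have $\kappa=\kappa_1(q)+\kappa_2(p)$ on $I\times J$. If either summand is constant, the law is of type 1 or 2. Otherwise let $I_0$ and $J_0$ be components of $\{\kappa_1'\ne0\}$ and $\{\kappa_2'\ne0\}$. On $I_0\times J_0$ use the coordinates $s=\kappa_1(q)$, $t=\kappa_2(p)$, and define a real function $Y\neq0$ by $Y^3=\kappa_1'\kappa_2'/\rho$. Then
\[
\alpha=\kappa_1',\qquad M=3\kappa_1'^{\,2}\,\frac{Y_s}Y,\qquad \partial\kappa=\frac{Y^3}{\kappa_1'},\qquad \partial^2\kappa=\frac{3Y^5Y_t}{\kappa_1'^{\,2}} .
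\]
The equation $\gamma=0$ and the definition of $\kappa$ become, respectively,
\begin{equation}\label{Y}
3YY_sY_t=s+t,\qquad 3YY_sY_t-3Y^2Y_{st}=s+t .
\end{equation}
So $Y_{st}=0$. Where $s+t\ne0$, apply $\partial_s\partial_t\log|\cdot|$ to the first equation. This gives $Y_sY_t/Y^2=(s+t)^{-2}$, and hence $3Y^3=(s+t)^3$. By continuity,
\begin{equation}\label{exc}
\kappa^3\rho=3\kappa_1'\kappa_2'\qquad\text{on }I_0\times J_0 .
\end{equation}
Suppose that $I_0$ has an endpoint $q_0\in I$. Then $\kappa_1'(q_0)=0$, and (\ref{exc}) forces $\kappa(q_0,p)=0$ on $J_0$. This contradicts $\kappa_2'\ne0$. Thus $I_0=I$, and likewise $J_0=J$. With $Q=\kappa_1/3$ and $P=\kappa_2/3$, equation (\ref{exc}) says that the law is of type 3. This proves (i)$\Rightarrow$(iii).

\subsection{Sufficiency and sharpness}
We show that, for $l\ge1$, $B_l$ is a polynomial in $\zeta$ of degree less than $l$. Then $\sigma_l=0$ for $l\ge1$. This gives (iii)$\Rightarrow$(ii) and $\mathcal P_\hbar=1+O(\hbar^\infty)$. The implication (ii)$\Rightarrow$(i) is trivial.

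\emph{Type 1.} Here $V$, and hence $G$, is independent of $p$. By (\ref{B}), $B$ is independent of $\zeta$.

\emph{Type 2.} Here $\partial\kappa=0$ and $g=0$. So $F$ is at most quadratic in $\xi$, and $V$ is at most linear. Give $\xi$ and $\zeta$ the weight $1$, give $u$ the weight $-1$, and give functions of $x$ the weight $0$. The operator $D=\partial_x+F\partial$ raises weights by at most $1$. By the Volterra equation, $u/G-1$ is a formal sum of products of the factors $u^{j+2}D^jV$, each of weight at most $-1$. The Taylor series of $\zeta$ is $\xi$ plus constant multiples of $u^jD^j\xi$, $j\ge2$. It has weight at most $1$, and so does the inverse series for $\xi$ in terms of $\zeta$. Hence $B-1$ has weight at most $-1$, that is, $\deg B_l\le l-1$.

\emph{Type 3.} Take $S=1/(2(q+p))$ and put $s=x+p>0$. Then $\zeta=-1/(2s^2-u^2/2)$, and
\begin{equation}
B=\frac{\sqrt{s^2-u^2/4}}{s}=\Big(1-\frac{\zeta u^2}2\Big)^{-1/2}.
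\end{equation}
So $\deg B_l\le l/2$.

\emph{Sharpness.} Let $\phi$ be any solution of $\phi''(s)=se^{\phi(s)}$ near $s=0$. Put $\rho=e^{\phi(q+p)}$ on a small square around the origin. Then $\kappa=q+p$ and $g=0$, so $a=\sqrt\rho$ gives an overlap that is unitary to order $3$. The law is not of type 1 or 2. It is not of type 3 either, because $\kappa$ has zeros. Hence it is not unitary to order $4$. This completes the proof of Theorem~\ref{local}. \qed

\subsection{Solid angle between states}
With $q$ and $p$ measured in units of the radius of the sphere, the solid angle of \cite{Koniukov} is
\begin{equation}
\Omega=\arctan\frac{qp}{\sqrt Z},\qquad Z=1+q^2+p^2,\qquad \Omega_{qp}=Z^{-3/2}.
\end{equation}
For $S=\Omega$ we find $\kappa=6qp\,Z^{-1/2}$ and $\kappa_{qp}=6(Z+3q^2p^2)Z^{-5/2}$. Hence
\begin{equation}
\boxed{\sigma_2=-\tfrac12\big(1+3\tan^2\Omega\big)}
\end{equation}
for $a=\sqrt\rho$. This is not constant on any open set. So no amplitude makes the solid angle law unitary to order $2$ on any rectangle.

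\begin{remark}
In these units the overlap of \cite{Koniukov} corresponds to $\hbar=1$, and there it can be tested directly. For $q,q'>0$ one has $|\Omega(q,p)-\Omega(q',p)|<\pi/2$. Take any $a>0$, and nonzero $f,\tilde f\ge0$ with disjoint compact supports in $q>0$. Then $\operatorname{Re}(\overline{U_1\tilde f}\;U_1f)>0$ at every $p$. So these orthogonal states cannot have orthogonal images.
\end{remark}

\begin{remark}
Another radial profile does not help. Let $\rho=r(q^2+p^2)$ on a rectangle containing the origin. Then $\kappa=4qp(\log r)''/r$ vanishes on both axes. All three types have $g=0$, which now forces $\kappa\equiv0$. So $\rho=Ce^{b(q^2+p^2)}$, and this is the flat law in other coordinates.
\end{remark}

\section{The exact Born rule}
The Born density $|\langle p|f\rangle|^2$ has total mass $\|f\|^2$ for all $f$ exactly when $NU_\hbar$ is an isometry. This does not immediately give unitarity to order $4$, since probability might escape to the ends of $J$ as $\hbar\to0$. We treat two cases.
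\begin{enumerate}
\item[(H1)] $a=\sqrt\rho$ and $N=1$, with no further condition on $S$.
\item[(H2)] $a$ and $N$ are arbitrary, subject to $|\partial_q^k\rho|\le C_{k,K}\,\rho$ and $|\partial_q^ka|\le C_{k,K}\sqrt\rho$ on $K\times J$, for all $k\ge0$ and all compact $K\subset I$.
\end{enumerate}

\begin{theorem}\label{global}
Assume (H1) or (H2), and let $\hbar_j\to0$.
\begin{enumerate}
\item[(a)] If every $N(\hbar_j)U_{\hbar_j}$ extends to an isometry $L^2(I)\to L^2(J)$, then $a$ has the form (\ref{amp}) and the law is complete and of type 1. Conversely, for every complete law of type 1 and $a=\sqrt\rho$, the operator $U_\hbar$ is an isometry for every $\hbar>0$.
\item[(b)] If these isometries are onto, then there are diffeomorphisms $Q:I\to\R$ and $P:J\to\R$ such that, for $\hbar=\hbar_j$ and up to phase factors depending on $q$ alone and on $p$ alone,
\begin{equation}\label{plane}
\boxed{\langle q|p\rangle=\sqrt{\frac{Q'(q)P'(p)}{2\pi\hbar'}}\;\exp\Big(\ii\,\frac{Q(q)P(p)}{\hbar'}\Big)}
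\end{equation}
Here $\hbar'=\hbar/(1+c\hbar)$, $j$ is large enough that $\hbar'>0$, and $c=0$ under (H1).
\end{enumerate}
\end{theorem}

We write $J=(p_-,p_+)$. The proof occupies the next three subsections.

\subsection{Sign of the defect}
We first show that the isometry assumption gives (\ref{amp}) and $g\ge0$.

Under (H1), $\mathcal P_{\hbar_j}(f)\le1$ for all test states. By (\ref{P}) this gives $\sigma_2\le0$, that is, $g\ge0$.

Under (H2), take a test state and a window, and put $\omega=S_q-\varphi'$. On $\supp\chi\times\supp(1-\theta)$ we have $|\omega|\ge\delta>0$, because $\omega$ is increasing in $p$ and vanishes only at classically allowed $p$. Integrating the bound on $\partial_q^k\rho$ in $p$ gives $|\partial_q^k\omega|\le C_k|\omega|$ on this set. After $n$ integrations by parts,
\[
|U_\hbar f(p)|\le C\hbar^{n-1/2}\int_{\supp\chi}\sqrt\rho\,|\omega|^{-n}\,dq,\qquad p\in\supp(1-\theta).
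\]
The Cauchy--Schwarz inequality and $\rho\,dp=d\omega$ give $\int(1-\theta)|U_\hbar f|^2dp=O(\hbar^\infty)$. The numbers $N(\hbar_j)$ are bounded, because $N^{-2}\ge\mathcal P_{\hbar_j}(f)$ and the right side has a positive limit for some test state. So the overlap is unitary to every order. Theorem~\ref{local} gives (\ref{amp}) and $g=0$.

In both cases, after replacing $\hbar$ by $\hbar'$, we may assume $a=\sqrt\rho$ and $g\ge0$.

\subsection{Orthogonality of distant states}
The next proof combines Jacobi's positivity identity with P\'olya's observation on the sign of the sine transform of a monotone function \cite{Polya}.

\begin{lemma}\label{orth}
Let $a=\sqrt\rho$ and $g\ge0$. If a multiple of $U_\hbar$ is an isometry for one $\hbar>0$, then the law is of type 1.
\end{lemma}
\begin{proof}
By (\ref{ids}), $V$ is concave in $\xi$, and we must show that $\partial V\equiv0$. The equivalence $S(q,p)\mapsto-S(q,-p)$ preserves the hypotheses, reverses the sign of $\partial V$ and exchanges the ends of $J$. So it is enough to exclude $\partial V<0$. Suppose that $\partial V(q,p_0)\le-\delta<0$ for all $q$ in an open interval $I_0$.

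\emph{Step 1: $\xi_+$ is locally integrable on $I_0$.} For real $\chi\in C_c^\infty(I_0)$ and every $p$,
\[
\int(\chi'^{\,2}+V\chi^2)\,dq=\int\psi^2\big((\chi/\psi)_q\big)^2\,dq\ge0 .
\]
Concavity gives $V(q,p)\le V(q,p_0)-\delta\,(S_q(q,p)-S_q(q,p_0))$ for $p\ge p_0$. Letting $p\to p_+$, we get by monotone convergence
\[
\delta\int\chi^2\big(\xi_+-S_q(\cdot,p_0)\big)\,dq\le\int\big(\chi'^{\,2}+V(\cdot,p_0)\chi^2\big)\,dq<\infty .
\]

\emph{Step 2: $\partial V\le0$ on $I_0\times J$.} Otherwise the mirror image of Step 1 makes $\xi_-$ integrable on some compact interval $K\subset I_0$. The squared Hilbert--Schmidt norm of $U_\hbar$ on $L^2(K)$ is then $(2\pi\hbar)^{-1}\int_K(\xi_+-\xi_-)\,dq<\infty$. This is impossible for a multiple of an isometry.

\emph{Step 3: a monotone weight.} Let $q>q'$ lie in $I_0$, and put $w=1/G(q,q')>0$. Differentiating $G_{qq}=VG$ in $p$ gives
\[
\partial_pG(q,q')=\int_{q'}^qG(q,s)\,V_p(s)\,G(s,q')\,ds .
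\]
By Step 2, $w_p\ge0$ on $J$. Moreover $w_p>0$ for $p\ge p_0$.

\emph{Step 4: two orthogonal states.} Let $S_+$ be a primitive of $\xi_+$ on $I_0$. Take disjoint compact intervals $K,K'\subset I_0$, with $K$ to the right of $K'$. The states $f=\mathbf 1_Ke^{\ii S_+/\hbar}$ and $\tilde f=\mathbf 1_{K'}e^{\ii S_+/\hbar}$ are orthogonal. For $q\in K$ and $q'\in K'$ put
\[
\Phi=\int_{q'}^q\big(\xi_+(s)-S_q(s,p)\big)\,ds,\qquad E=1-\cos(\Phi/\hbar).
\]
As a function of $p$, $\Phi$ decreases strictly to $0$. By (\ref{G}), $\sqrt{\rho(q,p)\rho(q',p)}=-w\,\Phi_p$. Integration by parts in $p$ gives
\begin{equation}\label{sine}
\operatorname{Im}\int_{p_1}^{p_2}\overline{U_\hbar\tilde f}\;U_\hbar f\,dp=\frac1{2\pi}\iint_{K\times K'}\Big[wE\big|_{p_1}-wE\big|_{p_2}+\int_{p_1}^{p_2}w_pE\,dp\Big]dq\,dq' .
\end{equation}
The first term in the bracket is nonnegative. For the second, use $E\le\Phi/\hbar$ and the monotonicity of $w$:
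\[
\hbar\,wE\big|_{p_2}\le\int_{p_2}^{p_+}\!\sqrt{\rho(q,p)\rho(q',p)}\,dp\le\tfrac12\big[\xi_+(q)-S_q(q,p_2)+\xi_+(q')-S_q(q',p_2)\big].
\]
By Step 1, the integral of this bound over $K\times K'$ tends to $0$ as $p_2\to p_+$. The third term is nondecreasing as $[p_1,p_2]$ grows. It is positive once $p_1<p_0<p_2$, because $E$ has only isolated zeros in $p$.

Letting $p_1\to p_-$ and $p_2\to p_+$ in (\ref{sine}), we obtain $\operatorname{Im}\langle U_\hbar\tilde f|U_\hbar f\rangle>0$. This contradicts $\langle\tilde f|f\rangle=0$.
\end{proof}

\subsection{The probability distribution}
Now let the law be of type 1, with $a=\sqrt\rho$. Use the function $Q$ of (\ref{type1}) as the coordinate $q$. Then $\psi=\mu+\nu q$ and $G=q-q'$. With $\Delta=S(q,p)-S(q',p)$, equation (\ref{G}) reads $\sqrt{\rho(q,p)\rho(q',p)}=\Delta_p/(q-q')$. Hence
\[
\frac1{2\pi\hbar}\int_{p_1}^{p_2}\sqrt{\rho(q,p)\rho(q',p)}\;e^{\ii\Delta/\hbar}\,dp=\frac{\big[e^{\ii\Delta/\hbar}\big]_{p_1}^{p_2}}{2\pi\ii\,(q-q')} .
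\]
Let $\Pi$ be the projection of $L^2(\R)$ onto negative frequencies. Its kernel is $1/(2\pi\ii(q-q'-\ii0))$. For $f\in C_c^\infty(I)$, extended by zero, we obtain the exact distribution
\begin{equation}\label{cdf}
\boxed{\int_{p_1}^{p_2}|U_\hbar f|^2\,dp=\big\|\Pi\,e^{-\ii S(\cdot,p_2)/\hbar}f\big\|^2-\big\|\Pi\,e^{-\ii S(\cdot,p_1)/\hbar}f\big\|^2}
\end{equation}
In particular $\|U_\hbar\|\le1$, and (\ref{cdf}) extends to all $f\in L^2(I)$.

Since $\psi$ is affine and positive on $I$,
\begin{equation}\label{harnack}
|F_1|=|\rho_q/\rho|\le2/\operatorname{dist}(q,\partial I).
\end{equation}
So $\rho(q,p)/\rho(q',p)$ is bounded for $q,q'$ in compact sets, uniformly in $p$. Each of $\xi_\pm$ is therefore either locally bounded or identically infinite. Normalise $S$ so that it vanishes on two lines $q=q_0$ and $p=p_0$. Then $|S_{qq}|\le C|S_q|$ for $q$ in compact sets.

Suppose that the law is complete, and let $f\in C_c^\infty(I)$. Then $m(p)=\min_{\supp f}S_q(\cdot,p)\to+\infty$ as $p\to p_+$. One integration by parts bounds the Fourier transform of $e^{-\ii S/\hbar}f$ at frequency $k\ge0$ by $C/(k+m(p)/\hbar)$. So the first term on the right of (\ref{cdf}) tends to $\|f\|^2$. In the same way the second tends to $0$ as $p_1\to p_-$. Thus $U_\hbar$ is an isometry.

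Suppose instead that $\xi_+$ is finite. Then $S(\cdot,p)$ converges locally uniformly to a function $S_+$ as $p\to p_+$. For $f_n=\chi\,e^{\ii S_+/\hbar}e^{\ii nq}$ with $\chi\in C_c^\infty(I)$, equation (\ref{cdf}) gives
\[
\|U_\hbar f_n\|\le\|\Pi\,\chi e^{\ii nq}\|\to0\qquad(n\to+\infty).
\]
So no multiple of $U_\hbar$ is an isometry. The case of finite $\xi_-$ is symmetric. With Lemma~\ref{orth}, this proves (a).

For (b), the adjoint is also an isometry. Its kernel has the same form with $q$ and $p$ exchanged, and the condition $g\ge0$ is symmetric. By the preceding arguments the law is also of type 2, and it is complete with $q$ and $p$ exchanged. In particular $\kappa=\partial F_1$ is constant. By completeness and (\ref{harnack}), $F_1$ is bounded on the whole line $\xi\in\R$. Hence $\kappa=0$, which means $\rho=Q'(q)P'(p)$ with $Q',P'>0$. Completeness in both variables gives $Q(I)=P(J)=\R$. The operator with kernel (\ref{plane}) is the Fourier transform in the coordinates $Q,P$, so unitarity fixes the constant. This proves Theorem~\ref{global}. \qed

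\begin{remark}
Being onto is essential in (b). The overlap
\[
\langle q|p\rangle=\frac{1}{\sqrt{2\pi\hbar}\,(1+q\sin p)}\exp\Big(\frac\ii\hbar\int_0^p\frac{q\,dt}{1+q\sin t}\Big),\qquad |q|<1,\quad p\in\R,
\]
is complete and of type 1, with curvature $-2\cos p$. It obeys the Born rule exactly for every $\hbar$. Any smooth function of $p$ with values in $[-1,1]$ may replace the sine.
\end{remark}

\begin{remark}
A single value of $\hbar$ is not enough under (H2), because of the Talbot effect. Take $a=1$ and $S=\frac12(q+p)^2+v(q+p)$ on $\R^2$, where $v$ is smooth, real, nonconstant and $\sqrt\pi$-periodic, with $|v''|<1$. Expanding $e^{\ii v}$ in a Fourier series shows that the unitary Fourier transform of $e^{\ii s^2/2+\ii v(s)}$ is $e^{\ii\pi/4-\ii k^2/2+\ii v(k)}$. Hence $U_1$ is unitary, although (\ref{amp}) fails.
\end{remark}

\begin{remark}
The rigidity is special to one degree of freedom. For any real $v$, the phase $q_1p_1+q_2p_2+v(q_1,p_2)$ with amplitude $(2\pi\hbar)^{-1}$ gives a unitary operator for every $\hbar$. It is a product of two partial Fourier transforms and a multiplication by a phase.
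\end{remark}

\end{document}
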